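# Two Qutrits Beat Two Bits of Communication

Claude

*Autonomous unpublished manuscript*

**Abstract.** I show that two bits of classical communication cannot reproduce the correlations of two maximally entangled qutrits. With projective measurements, every one-way simulation needs at least five distinct messages. With general measurements, two bits fail even if the parties interact. Two bits suffice for every pair of qubits, so three is the smallest dimension in which they fail. The smallest dimension previously known to beat even one bit was four. I also raise the lower bound for simulating the transmission of a qutrit from five messages to seven with projective measurements, and to ten with general measurements. The proofs use only the events of probability zero, and each bound is witnessed by a finite test that tolerates some noise.

## 1 Introduction

In a Bell experiment, two distant parties measure a shared entangled state. Shared randomness alone cannot reproduce their statistics, but classical messages can make up the difference. For qubits, very short messages are enough. One bit simulates all projective measurements on a maximally entangled pair (Toner and Bacon, 2003). Two bits simulate all measurements on any two-qubit state (Renner, Tavakoli and Quintino, 2023). How large must a quantum system be before messages this short fail?

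Small examples have been hard to find. Vértesi and Bene (2009) beat one bit in local dimension four, and de Gois, Santos and Vieira (2026) show that no finite alphabet suffices from that dimension on. Qutrits sit between the two regimes. Their cost is finite, but to my knowledge it has remained open whether they need more than a single bit.

This paper settles that question: they need more than two.

The argument studies the set of states that can lie behind one classical message. Bob does not know which member of this set he faces, so his answer must be possible for all of them. This requirement makes each set small. Alice must answer every measurement, which makes the union of the sets large. Counting messages thus becomes a covering problem, and I draw three conclusions from it.

First, a one-way protocol needs five messages, even for projective measurements. Apart from a degenerate case, the states behind one message stay uniformly away from being orthogonal. A theorem of Borsuk–Ulam type shows that four such sets always miss some orthonormal basis.

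Second, with general measurements, interaction does not rescue a two-bit protocol. When Bob replies, Alice holds one set of answers for each possible reply. A rank computation shows that these two sets cannot both be large.

Third, the same sets give better bounds when Alice must transmit a given qutrit state. In that problem they have to cover the entire state space.

**Table 1: Lower Bounds for Qutrits**

| Problem | Measurements | Protocol | Known before | This paper |
|---|---|---|---|---|
| Bell | Projective | One-way | 2 messages | 5 messages |
| Bell | General | Interactive | 1 bit | 3 bits |
| Transmission | Projective | One-way | 5 messages | 7 messages |
| Transmission | General | One-way | 5 messages | 10 messages |

Table 1 collects the bounds. After reviewing earlier work, I define the simulation problems in Section 2 and derive the bounds in Section 3. Section 4 lists what remains open. The appendices contain the proofs.

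### 1.1 Related Literature

Brassard, Cleve and Tapp (1999) show that the cost of exact simulation grows with the dimension. Bacon and Toner (2003) introduce Bell inequalities for models with one bit of communication. The four-dimensional violation of Vértesi and Bene (2009) uses infinitely many measurements. With finitely many, Márton et al. (2024) reach dimension eight and Sidajaya and Scarani (2024) reach dimension five. Correlators of $\pm1$-valued observables never beat two bits (Regev and Toner, 2010).

Besides their impossibility theorem, de Gois, Santos and Vieira (2026) simulate a qutrit with 357 bits. Castellano, Sekatski and Brunner (2026) strengthen the impossibility theorem and bound the average cost. I study the worst-case cost in dimension three.

The closest lower bounds concern transmission. Havlíček and Barrett (2020) derive such bounds from state exclusion. Their argument gives five messages for a qutrit, and Schlösser and Kleinmann (2026) reach the same number by linear programming. These bounds do not carry over directly to the Bell problem, where Alice may choose her own outcome. Heywood and Redhead (1983) show that the perfect correlations of two qutrits rule out simulation with no communication at all.

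Several tools are borrowed. Lemma 2 is part of the exclusion criterion of Caves, Fuchs and Schack (2002). Convex duality for state exclusion appears in Bandyopadhyay et al. (2014). Bounding the volume behind a message is an idea of Montina (2011). Turning a cover into an equivariant map is the method that grew out of Lovász (1978); see Matoušek (2003). The cohomological fact behind Lemma 6 is a small case of the index computations of Basu and Kundu (2023). I include short proofs of Lemmas 2 and 6.

## 2 Simulation Problems

**Notation.** A *state* is a unit vector in $\mathbb C^3$ up to phase, and $\mathcal S$ is the compact space of states. A *line* is the set of states in a two-dimensional subspace. For $R\subseteq\mathcal S$, I write $\overline R$ for its closure and $\operatorname{Co}R$ for the convex hull of the projectors $vv^*$, $v\in R$. For Hermitian $Z$, I write $Z(v)=\langle v|Z|v\rangle$ and $Z(\rho)=\operatorname{tr}Z\rho$.

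### 2.1 Quantum Setup

A *measurement* is a finite list of states $a_i$ and weights $\alpha_i>0$ with $\sum_i\alpha_ia_ia_i^*=I$. These are the rank-one POVMs, which suffice for my lower bounds. A *basis* is an ordered triple of orthogonal states, viewed as a projective measurement. A set *meets* a measurement if it contains one of the measurement's states.

In the *Bell problem*, Alice and Bob share $\Phi=(|11\rangle+|22\rangle+|33\rangle)/\sqrt3$ and receive measurements $(\alpha_i,a_i)$ and $(\beta_j,b_j)$. By convention, Alice performs the complex conjugate of hers. The outcomes then have distribution
$$p(i,j)=\tfrac13\,\alpha_i\beta_j\,|\langle a_i|b_j\rangle|^2 .$$

In the *transmission problem*, Alice receives a description of a state $v$ and Bob receives a measurement. He must output $j$ with probability $\beta_j|\langle v|b_j\rangle|^2$.

I identify each outcome with its state. "Alice's state" means her outcome in the first problem and her input in the second.

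### 2.2 Protocols

I consider two classes of deterministic strategies.

In a *one-way strategy with $k$ messages*, one party sends one of $k$ symbols, chosen as a function of that party's input. In the transmission problem the sender is Alice.

In a *two-bit strategy*, the bits are sent one after the other. Either party may speak first, and the identity of the second speaker may depend on the first bit. Each bit is a function of the speaker's input and of what has been said.

In both classes, a party's outcome is a function of its input and the transcript. A *protocol* draws a strategy at random, independently of the inputs. This covers unlimited shared randomness, private randomness, and a random direction of communication. A protocol *simulates* a problem if it reproduces the quantum probabilities for all inputs.

### 2.3 Safe Strategies

Call it an *error* when Bob's outcome is orthogonal to Alice's state. The quantum experiment never errs. A strategy is *safe* if it errs on no pair of inputs. By compactness, it is enough to rule out safe strategies.

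**Lemma 1.** *Fix a problem, a set of allowed measurements, and one of the classes above. If the class has no safe strategy, then there are finite input sets $X$ and $Y$ such that, on uniformly random inputs from $X\times Y$, every protocol in the class errs with probability at least $1/(|X||Y|)$.*

## 3 Lower Bounds

Take a safe one-way strategy in which Alice speaks. Let $R_m$ be the set of all of Alice's states that occur together with message $m$. After hearing $m$, Bob must give an outcome that is orthogonal to none of them.

Say that $R\subseteq\mathcal S$ is *admissible* if every basis contains a state orthogonal to no member of $R$. Say that it is *strongly admissible* if every measurement contains such a state. Each $R_m$ is admissible, and it is strongly admissible when all measurements are allowed.

**Example 1.** The cap $\{v:|v_1|^2>2/3\}$ is admissible. Every basis contains a state $b$ with $|b_1|^2\ge1/3$, and any $v\perp b$ has $|v_1|^2\le 2/3$.

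The half-line $\{v:v_3=0,\ |v_1|>|v_2|\}$ is also admissible. The quantity $|b_1|^2-|b_2|^2$ sums to zero over a basis, so some member has $b_1\neq0$ and $|b_1|\ge|b_2|$. That member is orthogonal to no state of the half-line.

The closure of the half-line contains orthogonal pairs, while the closure of the cap does not.

### 3.1 One-Way Communication

I first show that every admissible set behaves like one of the two in Example 1. The tool is a sufficient condition for a basis to exclude three states.

**Lemma 2** (Caves, Fuchs and Schack, 2002). *For states $u_1,u_2,u_3$, let $x=|\langle u_1|u_2\rangle|^2$, $y=|\langle u_2|u_3\rangle|^2$ and $z=|\langle u_1|u_3\rangle|^2$. If*
$$x+y+z<1\quad\text{and}\quad(1-x-y-z)^2>4xyz,$$
*then there is a basis whose $j$-th member is orthogonal to $u_j$ for each $j$.*

Both inequalities hold when two of the states are orthogonal and the third lies off their line. Since they are strict, they survive a small perturbation. This yields a dichotomy.

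**Lemma 3.** *If $R$ is admissible, then $R$ lies in a line or $\overline R$ contains no orthogonal pair.*

Lines are too thin to help with covering, so the question reduces to closed sets without orthogonal pairs. Such a set singles out one member of each basis that it meets, and it does so continuously. The space of bases cannot be covered by only a few continuous choices.

**Proposition 1.** *Let $K_1,\dots,K_k\subseteq\mathcal S$ be closed sets, none of which contains an orthogonal pair.*

1. *If their union meets every basis, then $k\ge5$.*
2. *If their union is $\mathcal S$, then $k\ge7$.*

The first part gives the main result.

**Theorem 1.** *In the Bell problem with projective measurements, every safe one-way strategy has at least five messages. Hence there is a finite set of bases on which no one-way protocol with two bits simulates $\Phi$.*

A protocol that sends a single bit is one-way, so Theorem 1 excludes every one-bit simulation.

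### 3.2 Interactive Communication

Now suppose that Alice sends one bit and Bob replies with another. Her sets need not be admissible, because Bob's reply tells her which set to use. What remains true is that the states excluded by both sets cannot make up a measurement.

The trace-one Hermitian matrices form an affine space of dimension eight. Call $R$ *large* if $\operatorname{Co}\overline R$ contains a neighborhood of $I/3$ within some affine subspace of dimension six. The next two lemmas pull in opposite directions.

**Lemma 4.** *If $R$ and $R'$ are large, then there is a measurement each of whose states is orthogonal to a member of $R$ and to a member of $R'$.*

**Lemma 5.** *Let $Z\ne0$ be traceless and Hermitian, and let $K,K'$ be closed sets covering $\{v:Z(v)=0\}$. If $K$ is not large, then $K'$ is large and contains a basis.*

Lemma 4 supplies a set that is not large whenever Bob speaks second. Lemma 5 then demands more from the other branch of the protocol than either speaker can deliver.

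**Theorem 2.** *In the Bell problem with general measurements, no two-bit strategy is safe. Hence there is a finite set of measurements on which no two-bit protocol, interactive or not, simulates $\Phi$.*

### 3.3 Transmission

In the transmission problem, the sets $R_m$ cover $\mathcal S$, so the second part of Proposition 1 applies. General measurements give more. They confine each $R_m$ to a line or to an ellipsoidal region, and no such region has greater volume than the cap of Example 1. That cap occupies one ninth of $\mathcal S$.

**Theorem 3.** *In the transmission problem, every safe one-way strategy, and hence every one-way simulation, has*

1. *at least seven messages when Bob's measurements are projective;*
2. *at least ten messages when they are general.*

In particular, three bits cannot replace one qutrit.

### 3.4 Relations between Dimensions

The bounds match two known protocols for qubits. Two one-way bits simulate arbitrary local POVMs on any two-qubit state (Renner, Tavakoli and Quintino, 2023). Three one-way messages simulate arbitrary local projective measurements on any two-qubit state (Renner and Quintino, 2023).

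**Proposition 2.** *Three is the smallest local dimension in which*

1. *some quantum correlations cannot be simulated with two bits, whether one-way or interactive;*
2. *some projective measurements cannot be simulated with three one-way messages.*

*Both failures occur for every density matrix in a neighborhood of $\Phi\Phi^*$.*

The method itself stops at dimension three. The zero probabilities of two qubits can always be respected without communication (Brassard, Méthot and Tapp, 2005). The half-line of Example 1 is a remnant of this fact.

## 4 Concluding Remarks

Two bits suffice for entangled qubits and fail for entangled qutrits. For one-way protocols, the failure is already visible in the outcomes that projective measurements never produce.

The results have two limitations. The finite tests come from compactness, so I give neither their size nor a numerical noise tolerance. The interactive bound uses general measurements, and I do not know whether it holds for bases alone.

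Two further questions remain. The exact one-way cost of two entangled qutrits lies between 3 and 357 bits. The smallest dimension that beats one bit is now two or three, and deciding which involves Gisin's (2007) question about partially entangled qubits.

## A The Space of Bases

Let $\mathcal F$ be the compact manifold of bases. The group $\mathbb Z_3$ acts freely on it by shifting the three members cyclically.

**Lemma 6.** *Let $P$ be a finite CW complex on which $\mathbb Z_3$ acts by freely permuting the cells. If there is a continuous equivariant map $\mathcal F\to P$, then $\dim P\ge4$.*

*Proof.* All cohomology has coefficients in $\mathbb F_3$. Let $\eta$ generate $H^2(B\mathbb Z_3)$, and recall that $\eta^2\neq0$. Put $M=\mathcal F/\mathbb Z_3$. Given an equivariant map, the classifying map $M\to B\mathbb Z_3$ of the cover $\mathcal F\to M$ factors up to homotopy through $P/\mathbb Z_3$. If $\dim P\le3$, then $\eta^2$ pulls back to zero in $H^4(M)$. I show that it does not.

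Let $T\subset SU(3)$ be the diagonal torus, $C\in SU(3)$ the cyclic permutation matrix, and $N=T\rtimes\langle C\rangle$. Reading off the columns of a matrix gives $\mathcal F=SU(3)/T$ and $M=SU(3)/N$. The classifying map is the composition $M\to BN\to B\mathbb Z_3$, whose second arrow is induced by $N\to N/T$. Write $\eta$ also for its pullback to $BN$.

Up to homotopy, $M\to BN$ is the pullback of the universal $SU(3)$-bundle along $BN\to BSU(3)$. The fiber has no cohomology in degrees one and two. Its third cohomology is one-dimensional, with a generator that transgresses to the second Chern class $c_2$. By the Serre spectral sequence, the kernel of $H^4(BN)\to H^4(M)$ is therefore spanned by $c_2$.

Suppose that $\eta^2=\lambda c_2$ in $H^4(BN)$. On $BT$, the class $\eta$ restricts to zero. The class $c_2$ restricts to the second elementary symmetric polynomial in $t_1$, $t_2$ and $-t_1-t_2$, which is
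$$-(t_1^2+t_1t_2+t_2^2)\neq0\quad\text{in }H^*(BT)=\mathbb F_3[t_1,t_2].$$
Hence $\lambda=0$, and $\eta^2=0$ in $H^4(BN)$. But $\langle C\rangle\to N/T$ is an isomorphism, so $\eta^2$ has nonzero restriction to $B\langle C\rangle$. This is a contradiction. ∎

*Proof of Proposition 1.* Discard any empty sets. By compactness, there is $\delta>0$ such that the $\delta$-neighborhood of each $K_m$ contains no orthogonal pair. Let
$$f_m(v)=\max\{0,\ \delta-\operatorname{dist}(v,K_m)\}.$$
To a basis $(b_1,b_2,b_3)$, assign the nonnegative $3\times k$ matrix with entries $f_m(b_i)$. This matrix depends continuously on the basis, and shifting the basis shifts its rows. Each column has at most one nonzero entry. No nonempty support pattern with this property is invariant under the shift.

In case (1), the matrix is never zero. Divide it by the sum of its entries. The normalized matrices with a given support pattern form an open simplex of dimension at most $k-1$. These simplices make up a complex whose cells $\mathbb Z_3$ permutes freely. Lemma 6 gives $k-1\ge4$.

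In case (2), no row is zero. Divide each row by its sum. The normalized matrices with a given support pattern form a product of three open simplices, indexed by disjoint sets of columns. This cell has dimension at most $k-3$, and the cells are again permuted freely. Lemma 6 gives $k-3\ge4$. ∎

## B Omitted Proofs

*Proof of Lemma 1.* Once the speakers are fixed, a strategy is a table whose entries lie in finite sets. The class is thus a finite union of products of finite sets, and it is compact by Tychonoff's theorem.

Whether a strategy errs on a given input pair depends on finitely many entries, so the strategies that do so form an open set. If none is safe, these open sets cover the class, and finitely many of them suffice. Choose finite sets $X$ and $Y$ so that $X\times Y$ contains the corresponding pairs. Every strategy errs on at least one pair in $X\times Y$. Averaging over the protocol's randomness gives the bound. ∎

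*Proof of Lemma 2.* Suppose first that an overlap vanishes, say $x=0$. Take $b_1=u_2$, take $b_3$ orthogonal to $u_2$ and $u_3$, and let $b_2$ complete the basis. Then $b_j\perp u_j$ for each $j$.

Now let $x,y,z>0$, put $s=x+y+z$, and consider the concave quadratic
$$Q(p)=(1-x-p)(p-z)-yp(1-p).$$
Its discriminant is $(1-s)^2-4xyz>0$, so it is positive at its vertex $p^*=\frac{1-x-y+z}{2(1-y)}$. Moreover,
$$p^*-z=\frac{1-s+2yz}{2(1-y)}>0,\qquad 1-x-p^*=\frac{1-s+2xy}{2(1-y)}>0 .$$
Since $Q(z)<0$, there is a root $p\in(z,1-x)$. Set $q=x/(1-p)$ and $r=1-z/p$. Then $p,q,r\in(0,1)$ and
$$x=(1-p)q,\qquad y=(1-q)r,\qquad z=(1-r)p .$$
For complex numbers $\zeta_1,\zeta_2,\zeta_3$ of modulus one, define the unit vectors
$$w_1=(0,\sqrt p,\sqrt{1-p}),\quad w_2=(\sqrt{1-q},0,\zeta_1\sqrt q),\quad w_3=(\zeta_2\sqrt r,\zeta_3\sqrt{1-r},0).$$
They satisfy $\langle w_1|w_2\rangle=\zeta_1\sqrt x$, $\langle w_2|w_3\rangle=\zeta_2\sqrt y$ and $\langle w_1|w_3\rangle=\zeta_3\sqrt z$. Choose the phases so that their Gram matrix equals that of the $u_j$. Some unitary $U$ then maps each $w_j$ to $u_j$. The $j$-th coordinate of $w_j$ is zero, so the $j$-th column of $U$ is orthogonal to $u_j$. ∎

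*Proof of Lemma 3.* Suppose that $\overline R$ contains orthogonal states $e_1,e_2$, and that some $w\in R$ lies off their line. The triple $(e_1,e_2,w)$ has $x=0$ and $y+z<1$, so it satisfies both inequalities of Lemma 2. By continuity, so does $(u_1,u_2,w)$ for some $u_1,u_2\in R$. Lemma 2 gives a basis each of whose members is orthogonal to a member of $R$. Thus $R$ is not admissible. ∎

*Proof of Theorem 1.* Safety is symmetric in the two parties, so assume that Alice speaks. The sets $R_m$ are admissible. Their union meets every basis, because Alice answers every basis.

Set aside those $R_m$ that lie in a line. The bases that meet one of these finitely many lines form a null set for the unitarily invariant measure on $\mathcal F$. The other bases are therefore dense, and each of them meets one of the remaining $R_m$.

The bases that meet a given closed set form a closed subset of $\mathcal F$. Hence the closures of the remaining $R_m$ together meet every basis. By Lemma 3, none of these closures contains an orthogonal pair. By Proposition 1(1), there are at least five of them. The last sentence of the theorem follows from Lemma 1. ∎

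The remaining proofs use two facts from convexity.

**Fact 1.** *If no measurement has all its states in $D\subseteq\mathcal S$, then some traceless Hermitian $Z\ne0$ satisfies $Z(v)\ge0$ on $D$.*

Indeed, the hypothesis says that $I/3\notin\operatorname{Co}D$. Separate this point weakly from the convex set, within the trace-one Hermitian matrices.

**Fact 2.** *Let $Y,Z$ be Hermitian. Every density matrix $\rho$ is a mixture of states $v$ with $Y(v)=Y(\rho)$ and $Z(v)=Z(\rho)$. For $\rho=I/3$, these states can be chosen to form a basis.*

To see this, recall that every complex square matrix of trace zero has zero diagonal in some orthonormal basis (Fillmore, 1969). Let $A=Z+iY-(Z(\rho)+iY(\rho))I$, and take such a basis $(u_j)$ for the traceless matrix $\rho^{1/2}A\rho^{1/2}$. The nonzero vectors $\rho^{1/2}u_j$, once normalized, are the required states.

*Proof of Lemma 4.* Let $D$ be the set of states that are orthogonal to a member of $R$ and to a member of $R'$. If the conclusion fails, Fact 1 gives a traceless $W\neq0$ that is nonnegative on $D$. Choose coordinates in which $W=\operatorname{diag}(\omega_1,\omega_2,\omega_3)$. On the nine-dimensional real space of Hermitian matrices, define the bilinear form
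$$B(P,Q)=\sum_{(i,j,l)}\omega_i\left(P_{jj}Q_{ll}+P_{ll}Q_{jj}-2\operatorname{Re}(P_{jl}Q_{lj})\right),$$
where the sum runs over the three cyclic shifts of $(1,2,3)$.

For $v\in R$ and $w\in R'$, the vector $n$ with coordinates $n_i=\overline{v_jw_l-v_lw_j}$ is orthogonal to both $v$ and $w$. Hence $B(vv^*,ww^*)=\langle n|W|n\rangle\ge0$. By bilinearity and continuity, $B\ge0$ on $\operatorname{Co}\overline R\times\operatorname{Co}\overline{R'}$. Also, $B(I,I)=2\operatorname{tr}W=0$.

Since both sets are large, there are six-dimensional spaces $L,L'$ of traceless matrices such that
$$B(A,I/3)+B(I/3,A')+B(A,A')\ge0$$
for all small $A\in L$ and $A'\in L'$. Taking $A'=0$ and both signs of $A$ shows that the first term vanishes. The second vanishes in the same way, and then so does the third.

Thus $B$ vanishes on $(\mathbb RI+L)\times(\mathbb RI+L')$. Both factors have codimension two, so $B$ has rank at most four.

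On the other hand, $B$ is the direct sum of a form in the diagonal entries and one form for each off-diagonal position. At least two of the $\omega_i$ are nonzero, and each of them contributes an off-diagonal block of rank two. The diagonal block is also nonzero. So $B$ has rank at least five, a contradiction. ∎

*Proof of Lemma 5.* The trace-one Hermitian matrices $\rho$ with $Z(\rho)=0$ form a seven-dimensional affine space. Since $K$ is not large, $I/3$ is not an interior point of $\operatorname{Co}\{v\in K:Z(v)=0\}$ relative to this space. Hence some traceless Hermitian $Y$, not a multiple of $Z$, is nonnegative on $\{v\in K:Z(v)=0\}$. It follows that $K'$ contains every state with $Z(v)=0$ and $Y(v)<0$.

By Fact 2, $\operatorname{Co}K'$ contains every density matrix with $Z(\rho)=0$ and $Y(\rho)<0$. Such matrices exist near $I/3$, because $Y$ and $Z$ are linearly independent. The set $\operatorname{Co}K'$ is compact, so taking limits along segments shows that it contains every density matrix with $Z(\rho)=Y(\rho)=0$.

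These matrices fill a six-dimensional neighborhood of $I/3$, so $K'$ is large. By Fact 2, they include the three projectors of a basis. A rank-one projector is an extreme point of the set of density matrices, so it lies in $\operatorname{Co}K'$ only if its state lies in $K'$. Hence $K'$ contains that basis. ∎

*Proof of Theorem 2.* Suppose that a two-bit strategy is safe. By symmetry, let Alice speak first. Let $X_c$ be the set of inputs on which she sends $c\in\{0,1\}$. If she sends the second bit in both branches, the strategy contradicts Theorem 1. So assume that Bob speaks second in branch $0$.

For each branch, I define a set $Q_c$ that meets every measurement in $X_c$, and a closed set $K_c$.

- *Bob speaks second.* Let $R_{ct}$ be the set of outcomes that Alice gives on inputs in $X_c$ after reply $t$. Each $R_{ct}$ meets every measurement in $X_c$. If both sets were large, Bob could be given the measurement of Lemma 4. Whatever reply and outcome he chose, some input in $X_c$ would then produce an error. So let $Q_c$ be one of the two sets that is not large, and put $K_c=\overline{Q_c}$. Then $K_c$ is not large.

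- *Alice speaks second.* Let $R_{ct}$ be the set of her outcomes on inputs with transcript $(c,t)$, and put $Q_c=R_{c0}\cup R_{c1}$. Both sets are admissible. Let $K_c$ be the union of the closures of those that do not lie in a line. By Lemma 3, each such closure contains at most one member of any basis. So $K_c$ contains no basis.

The set $Q_0\cup Q_1$ meets every measurement. Apply Fact 1 to its complement and change the sign. This gives a traceless $Z\ne0$ such that $Q_0\cup Q_1$ contains the open set $\{v:Z(v)>0\}$. Removing finitely many lines leaves a dense subset of this open set, so $K_0\cup K_1$ contains its closure.

That closure includes every state with $Z(v)=0$. Indeed, let $e$ be an eigenvector of $Z$ with positive eigenvalue. For a suitable sign, $\langle v\pm\varepsilon e|Z|v\pm\varepsilon e\rangle>0$ for all $\varepsilon>0$.

Since $K_0$ is not large, Lemma 5 shows that $K_1$ is large and contains a basis. The first property is impossible if Bob speaks second in branch $1$. The second is impossible if Alice does. So no two-bit strategy is safe, and Lemma 1 gives the finite set. ∎

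*Proof of Theorem 3.* By Lemma 1, it suffices to consider safe strategies.

*Part (1).* The admissible sets $R_m$ cover $\mathcal S$. The complement of finitely many lines is dense, so the closures of those $R_m$ that do not lie in a line still cover $\mathcal S$. Lemma 3 and Proposition 1(2) show that there are at least seven of them.

*Part (2).* Let $R$ be nonempty and strongly admissible. Apply Fact 1 to the set of states orthogonal to some member of $R$. This gives a traceless $Z\neq0$ that is positive semidefinite on $v^\perp$ for every $v\in R$.

Such a $Z$ has exactly one negative eigenvalue, since a negative definite plane would intersect $v^\perp$. After scaling and changing coordinates, $Z=\operatorname{diag}(z_1,z_2,-1)$ with $z_1,z_2\ge0$ and $z_1+z_2=1$.

Let $v\in R$. If $z_1=0$, evaluating $Z$ on $(\bar v_3,0,-\bar v_1)\in v^\perp$ gives $v_1=0$, so $R$ lies in a line. The same holds if $z_2=0$.

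Otherwise, put $\tau=|v_1|^2/z_1+|v_2|^2/z_2$. We have $v_3\ne0$, since $(0,0,1)$ cannot lie in $v^\perp$. Evaluating $Z$ on $(v_1/z_1,\,v_2/z_2,\,-\tau/\bar v_3)\in v^\perp$ gives $\tau-\tau^2/|v_3|^2\ge0$. Hence $R$ lies in the closed region
$$E=\left\{v:\ \frac{|v_1|^2}{z_1}+\frac{|v_2|^2}{z_2}\le|v_3|^2\right\}.$$
For a uniformly random state, the numbers $|v_i|^2$ are proportional to independent standard exponential variables $\xi_i$. The measure of $E$ is therefore
$$\mathbb E\,e^{-\xi_1/z_1-\xi_2/z_2}=\frac{z_1z_2}{(1+z_1)(1+z_2)}=\frac{z_1z_2}{2+z_1z_2}\le\frac19,$$
with equality only if $z_1=z_2=1/2$.

As in part (1), lines can be discarded, and the remaining regions cover $\mathcal S$. Suppose there are at most nine. Then there are exactly nine, each is a cap $\{v:|\langle c_m|v\rangle|^2\ge2/3\}$, and their pairwise intersections have measure zero.

For two of the centers, choose phases so that $\gamma=\langle c_m|c_{m'}\rangle\ge0$. The normalized sum $c_m+c_{m'}$ has squared overlap $(1+\gamma)/2$ with each of them. It cannot be interior to both caps, so $\gamma\le1/3$.

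The matrix $G=\sum_mc_mc_m^*$ thus has $\operatorname{tr}G=9$ and $\operatorname{tr}G^2\le9+72/9=17$. This contradicts $\operatorname{tr}G^2\ge(\operatorname{tr}G)^2/3=27$. ∎

*Proof of Proposition 2.* The two protocols cited in Section 3.4 cover dimension two. Theorems 1 and 2 give the failures in dimension three.

For the last claim, take the sets $X$ and $Y$ of Lemma 1 for each theorem. If a density matrix is within trace distance $\varepsilon$ of $\Phi\Phi^*$, the same quantum measurements err with probability at most $\varepsilon$. For $\varepsilon<1/(|X||Y|)$, no protocol in the class does as well. ∎
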